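\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{statement}[theorem]{Statement}
\newtheorem{question}[theorem]{Question}

\newcommand{\RT}{\mathsf{RT}}
\newcommand{\PMTT}{\mathsf{PMTT}}
\newcommand{\DT}{\mathsf{DT}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\up}{{\uparrow}}
\newcommand{\nT}{\nleq_{\mathrm T}}
\newcommand{\Arb}{\mathrm{Arb}}
\newcommand{\Comp}{\mathrm{Comp}}

\begin{document}

\title{Cone avoidance for Milliken's tree theorem and Devlin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

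\begin{abstract}
We determine how many colors a solution to Milliken's tree theorem must be allowed before the theorem loses all power to encode non-computable sets. For subtrees of height $n$, the answer is the Catalan number $d_{n-1}$ for computable colorings and $d_n$ for arbitrary ones. For Devlin's theorem on $n$-element sets of rationals, the answers are $t_nd_{2n-2}$ and $t_nd_{2n-1}$, where $t_n$ is the $n$th tangent number. We also show that every computable instance of Milliken's theorem for height $n$ has a $\Delta^0_{n+1}$ solution. These results settle problems left open by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey. The proofs extend the rakes of Dzhafarov, Solomon, and Valenti to products of trees.
\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem for triples can encode the halting problem, but it cannot do so if its solutions are allowed two colors instead of one. There is a similar threshold in every exponent. To describe it, we use the following statement.

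\begin{statement}[Ramsey's theorem with $\ell$ colors allowed]
For every finite coloring $f$ of $[\omega]^n$, there is an infinite $H\subseteq\omega$ such that $f$ takes at most $\ell$ values on $[H]^n$.
\end{statement}

\noindent This is denoted by $\RT^n_{<\infty,\ell}$. A problem admits \emph{cone avoidance} if, whenever $C\nT Z$, every $Z$-computable instance has a solution $G$ with $C\nT Z\oplus G$. It admits \emph{strong cone avoidance} if the same holds for arbitrary colorings of a $Z$-computable underlying structure. Seetapun~\cite{SS} proved cone avoidance for Ramsey's theorem for pairs. Wang~\cite{Wang} showed that $\RT^n_{<\infty,\ell}$ admits strong cone avoidance once $\ell$ is large enough. The exact bounds are given by the Catalan numbers $d_n=\frac1{n+1}\binom{2n}{n}$.

\begin{theorem}[Cholak and Patey~\cite{CP}]\label{CP}
For $n\geq1$, $\RT^n_{<\infty,\ell}$ admits strong cone avoidance if and only if $\ell\geq d_n$, and cone avoidance if and only if $\ell\geq d_{n-1}$.
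\end{theorem}

Our subject is the corresponding problem for trees. It is convenient to treat a finite tuple of trees as one object. A \emph{forest} of height $h\leq\omega$ is a sequence $X=(X(m):m<h)$ of non-empty finite antichains in $\omega^{<\omega}$, called \emph{levels}. Whenever $m+1<h$, we require that each node of $X(m+1)$ properly extend a node of $X(m)$, and that each node of $X(m)$ have an extension in $X(m+1)$. The elements of $X(0)$ are the \emph{roots}, and $X\res m$ is the forest formed by the first $m$ levels.

\begin{definition}
Fix an infinite forest $X$.
\begin{enumerate}
\item A subset $Q$ of a level is \emph{over} a subset $P$ of a level if it consists of exactly one extension, not necessarily proper, of each node of $P$.
\item If $E$ is a finite forest whose last level is contained in $X(m)$, then $E^+$ is the set of nodes in $X(m+1)$ extending a node of that last level. If $E$ is empty, $E^+=X(0)$.
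\item A finite or infinite forest $E$ is a \emph{strong subforest} of $X$, written $E\leq X$, if each $E(i)$ is over $(E\res i)^+$. Its \emph{level set} is the set of $m$ such that $X(m)$ contains a level of $E$.
\item $\Sub_n(X)$ is the set of strong subforests of $X$ of height $n$.
\end{enumerate}
\end{definition}

\begin{statement}[Milliken's tree theorem with $\ell$ colors allowed]
For every infinite forest $X$ and every finite coloring $f$ of $\Sub_n(X)$, there is an infinite $G\leq X$ such that $f$ takes at most $\ell$ values on $\Sub_n(G)$.
\end{statement}

\noindent This is denoted by $\PMTT^n_{<\infty,\ell}$. For $\ell=1$ it is the product form of Milliken's theorem~\cite{Mil}, and for $n=\ell=1$ it is the Halpern--L\"auchli theorem~\cite{HL}. It underlies much of the theory of big Ramsey degrees (see Todorcevic~\cite{Tod}). One of its best known consequences is the following.

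\begin{statement}[Devlin's theorem with $\ell$ colors allowed]
For every finite coloring $f$ of $[\mathbb Q]^n$, there is an $H\subseteq\mathbb Q$, order isomorphic to $\mathbb Q$, such that $f$ takes at most $\ell$ values on $[H]^n$.
\end{statement}

\noindent This is denoted by $\DT^n_{<\infty,\ell}$. Devlin~\cite{Dev} proved that it is true exactly when $\ell\geq t_n$, where $t_1,t_2,\ldots=1,2,16,272,\ldots$ are the tangent numbers.

The effective content of these theorems is the subject of a monograph by Angl\`es d'Auriac, Cholak, Dzhafarov, Monin, and Patey~\cite{ACDMP}. Extending work of Dzhafarov and Patey~\cite{DP}, they proved strong cone avoidance for $\PMTT^1_{<\infty,1}$ and cone avoidance for $\PMTT^2_{<\infty,1}$ and $\PMTT^3_{<\infty,2}$. They also showed that $\DT^2_{<\infty,\ell}$ admits cone avoidance exactly when $\ell\geq4$. They left open whether any finite number of colors gives cone avoidance in greater heights, for Milliken's theorem or for its applications. More recently, Liu and Patey~\cite{LP} obtained avoidance theorems for the Carlson--Simpson lemma, again in the lowest dimensions.

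We solve the problem in all heights. Call $G\leq X$ \emph{level-homogeneous} for a coloring $f$ of $\Sub_n(X)$ if, among the $F\in\Sub_n(X)$ contained in $G$, the color $f(F)$ depends only on the level set of $F$.

\begin{theorem}\label{main}
Fix $n\geq1$, sets $C\nT Z$, an infinite $Z$-computable forest $X$, and a finite coloring $f$ of $\Sub_n(X)$.
\begin{enumerate}
\item There is an infinite level-homogeneous $G\leq X$ such that $C\nT Z\oplus G$ and $f$ takes at most $d_n$ values on $\Sub_n(G)$.
\item If $f$ is $Z$-computable, then $d_n$ can be replaced by $d_{n-1}$.
\end{enumerate}
\end{theorem}

\noindent Thus Milliken's theorem has the same thresholds as Ramsey's. From this, together with a matching lower bound, we show that $\DT^n_{<\infty,\ell}$ admits cone avoidance exactly when $\ell\geq t_nd_{2n-2}$. This sequence begins $1,4,224,35904$. Along the way we answer a second question from~\cite{ACDMP}, where computable instances of Milliken's theorem for height $n$ were shown to have $\Delta^0_{2n-1}$ solutions. We lower this bound to $\Delta^0_{n+1}$. For $n\geq 2$, it cannot be lowered to $\Sigma^0_n$.

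Our starting point is an idea of Dzhafarov, Solomon, and Valenti~\cite[Section 5]{DSV}, who used it to find the first-order part of the tree pigeonhole principle in the Weihrauch degrees. It is hard to tell whether a given finite tree extends to a solution. They therefore build a \emph{rake}, a finite structure containing so many candidates that, whichever colors turn out to be available above its leaves, one candidate survives. We construct rakes in products of trees, from arbitrarily prescribed candidates, and use them in three ways. The most important is in Lemma~\ref{nobad}, where the candidates are the forcing conditions at which our construction could fail. We combine this with Wang's device~\cite{Wang} of bounding the number of limit colorings in advance, and with the reduction to stable colorings of Cholak, Jockusch, and Slaman~\cite{CJS}.

\section{Preliminaries}\label{sec:prelim}

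A forest is represented by the sequence of canonical indices of its levels. Unless stated otherwise, forests named $G,H,V,W,X,Y$ are infinite, and forests named $B,E,F,S$ are finite and possibly empty. We write $S\cat E$ for concatenation of sequences of levels, and identify a forest of height $1$ with its only level.

A \emph{transversal} of $X$ is a set over $X(0)$, that is, an element of $\Sub_1(X)$. An \emph{array} in $X$ is a subset of a level that contains a transversal. For any forest $E$ and antichain $P$, let $E[P]$ be the forest of nodes of $E$ that extend a node of $P$. Let $X_{\geq m}=X[X(m)]$. If $P$ is a subset of a level of $X$ at or below level $m$, let $P\up m$ be the set of leftmost extensions in $X(m)$ of the nodes of $P$.

The following facts will be used throughout.

\begin{lemma}\label{basic}
Fix a forest $X$. In (1)--(3), $E$ may be finite or infinite.
\begin{enumerate}
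\item If $Y\leq X$, then $E\leq Y$ if and only if $E\leq X$ and $E$ is contained in $Y$.
\item If $S\leq X$, then $S\cat E\leq X$ if and only if $E\leq X[S^+]$. If $Q$ is over $P$, then $X[Q]\leq X[P]$.
\item Let $\varnothing\neq R\subseteq X(0)$. If $E\leq X$, then $E[R]\leq X[R]$. Every strong subforest of $X[R]$ arises in this way, from an $E$ computable in it and $X$.
\item Suppose $F_0\cat F_1\leq X$, where $F_0$ lies below level $m$ and $F_1$ is non-empty and contained in some $V\leq X_{\geq m}$. Let $\nu$ be the set of nodes in $X(m)$ with an extension in $F_1$. Then $\nu$ is over $F_0^+$, and $F_1=\widetilde F[\nu]$ for some $\widetilde F\leq V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), extension gives a bijection between the roots of $X$ and those of $Y$, and between the immediate successors in $X$ and in $Y$ of each node of $Y$. Part (2) and the first half of (3) follow from the definitions. For the second half of (3), fill in the trees above the remaining roots by leftmost choices on the same levels. In (4), we have $F_1\leq X[\nu]$ and $V[\nu]\leq X[\nu]$. So $F_1\leq V[\nu]$ by (1), and (3) applies.
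\end{proof}

We use the Halpern--L\"auchli theorem in its effective form.

\begin{theorem}[{\cite[Chapter 3]{ACDMP}}]\label{HL}
For every forest $X$ and finite coloring $f$ of $\Sub_1(X)$, there is an $X\oplus f$-computable $G\leq X$ such that $f$ is constant on $\Sub_1(G)$.
\end{theorem}

We also use the basis theorems of Jockusch and Soare~\cite{JS}. Every non-empty $\Pi^0_1(Z)$ subclass of $2^\omega$ has a member $A$ with $(Z\oplus A)'\leq_{\mathrm T}Z'$. If $C\nT Z$, it also has a member $A$ with $C\nT Z\oplus A$. Iterating the latter, we can put $Z$ in a countable \emph{Scott ideal} that omits $C$. This is a Turing ideal that meets every non-empty subclass of $2^\omega$ which is $\Pi^0_1$ relative to one of its members.

We close the section with a forcing argument that will be needed twice. Fix a Turing ideal $\I$ with $Z\in\I$ and $C\notin\I$.

\begin{definition}
A \emph{test} on a forest $Y\in\I$ is a family $\E=(\E_{x,v}:x\in\omega,\ v<2)$ of sets of finite strong subforests of $Y$, uniformly c.e.\ in a member of $\I$.
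\begin{enumerate}
\item $\E$ is \emph{unavoidable} if for every $x$ and every $Y'\leq Y$ in $\I$, some $E\leq Y'$ belongs to $\E_{x,C(x)}$.
\item $E$ \emph{refutes} $\E$ if $E\in\E_{x,1-C(x)}$ for some $x$.
\end{enumerate}
\end{definition}

\noindent Since $C\notin\I$, we have the following principle.
\begin{itemize}
\item[$(*)$] If $U\subseteq\omega\times2$ is c.e.\ in a member of $\I$ and contains $(x,C(x))$ for all $x$, then it contains $(x,1-C(x))$ for some $x$.
\end{itemize}

A \emph{condition} in $X$ is a pair $(S,Y)$ with $Y\in\I$ and $S\cat Y\leq X$. Its \emph{extensions} are the conditions $(S\cat E,Y')$ with $E\cat Y'\leq Y$.

\begin{lemma}\label{forcing}
Let $\mathbb P$ be a non-empty set of conditions in $X$. Suppose that for each $(S,Y)\in\mathbb P$:
\begin{enumerate}
\item $(S,Y')\in\mathbb P$ for all $Y'\leq Y$ in $\I$;
\item for each unavoidable test on $Y$, there is an extension $(S\cat E,Y')\in\mathbb P$ such that $E$ refutes the test.
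\end{enumerate}
Then there is a sequence $(S_i,Y_i)$ of successive extensions in $\mathbb P$ such that $G=\bigcup_iS_i$ is infinite and $C\nT Z\oplus G$.
\end{lemma}

\begin{proof}
To lengthen $S$, apply (2) to the test in which each $\E_{x,v}$ consists of all non-empty finite $E\leq Y$. Given a functional $\Phi$, let $\E_{x,v}$ consist of the $E\leq Y$ such that $\Phi^{Z\oplus(S\cat E)}(x)$ halts with output $v$, querying only levels present in $S\cat E$. If this test is unavoidable, (2) produces an incorrect computation of $C$. Otherwise there are $x$ and $Y'\leq Y$ in $\I$ such that no $E\leq Y'$ gives the output $C(x)$, and we pass to $(S,Y')$. Either way, $\Phi^{Z\oplus G}\neq C$. Alternate these two steps, treating every $\Phi$.
\end{proof}

\section{Rakes in products of trees}

For a single tree, the rakes of~\cite{DSV} are built explicitly. In a product, colors belong to tuples of leaves, and we obtain rakes from the Halpern--L\"auchli theorem by compactness. Related finite objects include the finitary Halpern--L\"auchli bounds of~\cite{ACDMP} and the full matches of Towsner~\cite{Tow}.

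\begin{definition}
Fix a forest $X$ and a non-empty finite set $I$. Suppose that for each $i\in I$ and each transversal $\pi$ of $X$ we are given an array $P_{i,\pi}$ in $X[\pi]$. A level $X(m)$ is a \emph{rake} for these arrays if, for every $I$-coloring of the transversals contained in $X(m)$, there are $i$, $\pi$, and a set $R\subseteq X(m)$ over $P_{i,\pi}$ such that every transversal contained in $R$ has color $i$.
\end{definition}

\begin{lemma}\label{rake}
Every such family of arrays has a rake.
\end{lemma}

\begin{proof}
For $h:\Sub_1(X)\to I$, call $(i,\pi,R)$ a \emph{match} if $R$ is over $P_{i,\pi}$ and $h$ has value $i$ on all transversals contained in $R$.

Every $h$ has a match. Indeed, choose $0=m_0<m_1<\cdots$ so that whenever $\pi\subseteq X(m_s)$, every $P_{i,\pi}$ lies at or below level $m_{s+1}$. Apply Theorem~\ref{HL} to the forest $(X(m_s):s\in\omega)$, obtaining a strong subforest $G$ of it with a single color $i$. Let $\pi=G(0)$, say $\pi\subseteq X(m_s)$. Then $G(1)$ contains an extension of every node of $X(m_{s+1})$ above $\pi$. So it contains a set over $P_{i,\pi}$, which gives a match.

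Now suppose that for each $m$ some coloring $h_m$ shows that $X(m)$ is not a rake. Put $h'_m(\nu)=h_m(\nu\up m)$ for transversals $\nu$ at or below level $m$, and extend $h'_m$ arbitrarily. Then $h'_m$ has no match $(i,\pi,R)$ with $R$ at or below level $m$, since $R\up m$ would contradict the choice of $h_m$. A cluster point of the sequence $(h'_m)$ therefore has no match, which is impossible.
\end{proof}

Our first use of rakes is to stack them, so that a coloring of the top of the stack ignores the branching below. Working from the top down is in the style of Shelah~\cite{Sh}; compare the Graham--Rothschild tree of~\cite{LP}. Given numbers $m_0<m_1<\cdots$, call a finite or infinite $B\leq X_{\geq m_0}$ \emph{bounded} if each $B(i)$ lies in some $X(m)$ with $m_i\leq m<m_{i+1}$.

\begin{lemma}\label{stack}
Fix $X$, $n\geq2$, $k\geq1$, and $m_0$. There is an $X$-computable sequence $m_0<m_1<\cdots$ with the following property. For every $t$ and $h:\Sub_n(X)\to k$, there are a bounded $B$ of height $t$ and a set $R\subseteq X(m_t)$ such that:
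\begin{enumerate}
\item $B\cat R\leq X_{\geq m_0}$;
\item if $F\in\Sub_{n-1}(X)$ is contained in $(X\res m_0)\cat B$ and has its last level in $B$, then $h(F\cat\nu)$ is the same for all $\nu\subseteq R$ over $F^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $m_i$, let $T_i$ be the finite set of pairs $(F,\nu)$ with $F\cat\nu\in\Sub_n(X)$ and $\nu\subseteq X(m_i)$. Choose $m_{i+1}$ so that $X(m_{i+1})$ is a rake in $X_{\geq m_i}$ for the color set $k^{T_i}$ and the arrays $P_{c,\pi}=\pi^+$. Such a level exists by Lemma~\ref{rake}, and can be found by an $X$-computable search.

Fix $t$ and $h$. By downward induction on $i\leq t$ we find $B_i\cat R_i\leq X_{\geq m_i}$, where $R_i\subseteq X(m_t)$ and $B_i$ has one level in each interval $[m_j,m_{j+1})$ with $i\leq j<t$. We maintain the following.
\begin{itemize}
\item[(a)] For $(F,\nu)\in T_i$, the value $h(F\cat\nu')$ is the same for all $\nu'\subseteq R_i$ over $\nu$. Call it $h_i(F,\nu)$.
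\item[(b)] Clause (2) holds with $m_i,B_i,R_i$ in place of $m_0,B,R$.
\end{itemize}

Let $B_t$ be empty and $R_t=X(m_t)$. Suppose $B_{i+1}$ and $R_{i+1}$ are given. Color each $Q\subseteq X(m_{i+1})$ over $X(m_i)$ by the function
\[
(F,\nu)\mapsto h_{i+1}(F,Q[\nu])\qquad((F,\nu)\in T_i).
\]
The rake gives a $\pi$ over $X(m_i)$ and a set $P\subseteq X(m_{i+1})$ over $\pi^+$ such that all such $Q$ contained in $P$ have the same color. Put $B_i=\pi\cat B_{i+1}[P]$ and $R_i=R_{i+1}[P]$.

For (a), any $\nu'\subseteq R_i$ over $\nu$ is over $Q[\nu]$ for some $Q\subseteq P$ as above. So $h(F\cat\nu')=h_{i+1}(F,Q[\nu])$, which does not depend on $Q$. For (b), the case in which $F$ ends in $B_{i+1}[P]$ is inherited. If $F$ ends in $\pi$, then $F^+\subseteq\pi^+$, so exactly one $\nu\subseteq P$ is over $F^+$. Clause (a) for $i+1$ then applies. Finally, take $B=B_0$ and $R=R_0$.
\end{proof}

\section{The complexity of monochromatic solutions}

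This section gives the arithmetical bound, and is not needed in the later ones. For $n\geq2$ and a coloring $f$ of $\Sub_n(X)$, call a strong subforest of $X$ \emph{prehomogeneous} if, among the $F\cat\tau\in\Sub_n(X)$ contained in it with last level $\tau$, the color $f(F\cat\tau)$ depends only on $F$.

\begin{proposition}\label{prehom}
Fix $n\geq2$, a $Z$-computable forest $X$, and a $Z$-computable $f:\Sub_n(X)\to k$. Every set of PA degree over $Z'$ computes an infinite prehomogeneous $G\leq X$.
\end{proposition}

\begin{proof}
A \emph{candidate at level $m$} is a triple $(S,R,\chi)$, where $S\leq X$ is prehomogeneous, $R\subseteq X(m)$ is over $S^+$, and $\chi$ is a $k$-coloring of the members of $\Sub_{n-1}(X)$ contained in $S$. A set $Q$ over $X(m)$ \emph{fits} it if $f(F\cat\tau)=\chi(F)$ for all $F\cat\tau\in\Sub_n(X)$ contained in $S\cat Q[R]$. A \emph{cover} is a finite set of candidates at one level $m$ such that every $Q$ over $X(m)$ fits one of them. Being a cover is $\Pi^0_1(Z)$, and $\{(\varnothing,X(0),\varnothing)\}$ is a cover.

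We claim that for every cover $\{(S_i,R_i,\chi_i):i\in I\}$ there is another cover, each of whose forests is obtained by adding one level to some $S_i$. Say the given cover is at level $m$, and let $A_i$ be the set of $Q$ fitting its $i$th candidate. Start with $W=X_{\geq m}$. Replace $W$ by a forest $W[\pi]$ finitely many times, so that each $A_i$ either misses $\Sub_1(W)$ or meets $\Sub_1(W[\pi])$ for every transversal $\pi$ of $W$. Discard the indices of the first kind. For each remaining $i$ and each $\pi$, choose $\sigma_{i,\pi}\in A_i\cap\Sub_1(W[\pi])$. Take a rake in $W$ for the arrays $\sigma_{i,\pi}^+$, say contained in $X(m')$.

Consider all candidates at level $m'$ whose forest has the form $S_i\cat\sigma[R_i]$ with $\sigma\in A_i$. Every forest of this form is prehomogeneous. To see that these candidates form a cover, fix $Q$ over $X(m')$. Color each transversal $\nu$ of $W$ in the rake by an $i$ with $Q[\nu]\in A_i$. We obtain $i$, some $\sigma\in A_i$, and $R\subseteq X(m')$ over $\sigma^+$ such that every transversal of $W$ contained in $Q[R]$ belongs to $A_i$.

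Let $S'=S_i\cat\sigma[R_i]$ and $R'=R[R_i]$, and consider $F\cat\tau\in\Sub_n(X)$ contained in $S'\cat Q[R']$. If $F$ is contained in $S_i$, then $\tau$ is contained in $\sigma$ or in a transversal of $W$ inside $Q[R]$. Hence $f(F\cat\tau)=\chi_i(F)$. Otherwise $F$ ends in the last level of $S'$, and $\tau$ is determined by $F$. So $Q$ fits $(S',R',\chi')$ for some $\chi'$, and the claim follows.

Using $Z'$, we can now find an infinite sequence of covers, each related to the previous one as in the claim. Their forests form an infinite tree under end extension, whose finite levels are computable from $Z'$. Any set of PA degree over $Z'$ computes a path, and the union of the path is prehomogeneous.
\end{proof}

\begin{theorem}
Fix $n\geq2$. Every set of PA degree over $Z^{(n-1)}$ computes a solution to each $Z$-computable instance of $\PMTT^n_{<\infty,1}$. In particular, every computable instance has a $\Delta^0_{n+1}$ solution.
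\end{theorem}

\begin{proof}
On a prehomogeneous $G$, the instance reduces to a $Z\oplus G$-computable one of height $n-1$. For $n=2$, apply Proposition~\ref{prehom} and Theorem~\ref{HL}. For $n>2$, choose $A\geq_{\mathrm T}Z'$ of PA degree over $Z'$ with $A'\equiv_{\mathrm T}Z''$. Take a prehomogeneous $G\leq_{\mathrm T}A$, and apply the inductive hypothesis relative to $A$, noting that $A^{(n-2)}\equiv_{\mathrm T}Z^{(n-1)}$.
\end{proof}

Jockusch~\cite{Joc} constructed a computable coloring of $[\omega]^n$ with no infinite $\Sigma^0_n$ homogeneous set. Applying it to level sets shows that $\Sigma^0_n$ solutions need not exist.

\section{Computable colorings}

Let $\Arb(n)$ and $\Comp(n)$ denote parts (1) and (2) of Theorem~\ref{main} for height $n$, asserted for all $C$, $Z$, $X$, and $f$. We prove them by simultaneous induction. Theorem~\ref{HL} gives $\Comp(1)$. In this section we derive $\Comp(n)$ from $\Arb(n-1)$.

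For $n\geq2$, call $G\leq X$ \emph{stable} for a coloring $f$ of $\Sub_n(X)$ if for each $F\in\Sub_{n-1}(G)$, the color $f(F\cat\tau)$ is the same for all sufficiently high $\tau$ with $F\cat\tau\in\Sub_n(G)$.

\begin{lemma}\label{stable}
Fix $n\geq2$ and $C\nT Z$. If $X$ and $f:\Sub_n(X)\to k$ are $Z$-computable, then there is a stable $G\leq X$ with $C\nT Z\oplus G$.
\end{lemma}

\begin{proof}
Fix a Scott ideal $\I$ containing $Z$ and omitting $C$. Let $\mathbb P$ be the set of conditions $(S,Y)$ in $X$ such that, for each $F\in\Sub_{n-1}(X)$ contained in $S$, the color $f(F\cat\tau)$ is the same for all $\tau$ in $Y$ over $F^+$. Then $(\varnothing,X)\in\mathbb P$, and clause (1) of Lemma~\ref{forcing} holds. The forest given by that lemma will be stable, so it suffices to verify clause (2).

Fix $(S,Y)\in\mathbb P$ and an unavoidable test $\E$ on $Y$. Apply Lemma~\ref{stack} to $W=S\cat Y$, with $m_0$ the height of $S$. Let $U$ be the set of $(x,v)$ such that, for some $t$, every bounded $B\leq Y$ of height $t$ contains a member of $\E_{x,v}$. This set is c.e.\ in a member of $\I$.

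Suppose $(x,C(x))\notin U$. By K\"onig's lemma, some infinite bounded subforest of $Y$ contains no member of $\E_{x,C(x)}$. Such forests form an effectively compact class relative to a member of $\I$, so one of them lies in $\I$. This contradicts unavoidability. By $(*)$, there is therefore a $t$ such that every bounded $B$ of height $t$ contains a forest refuting $\E$.

Color each transversal $Q$ of $W_{\geq m_t}$ by the function
\[
(F,\nu)\mapsto f(F\cat Q[\nu]),
\]
defined on the pairs with $F\cat\nu\in\Sub_n(W)$ and $\nu\subseteq W(m_t)$. By Theorem~\ref{HL}, there is a $V\leq W_{\geq m_t}$ in $\I$ on which this coloring has a constant value $\varphi$. Let $B$ and $R$ be given by Lemma~\ref{stack} for an $h$ with $h(F\cat\nu)=\varphi(F,\nu)$ on these pairs. Choose an $E$ contained in $B$ that refutes $\E$. Choose $R'\subseteq R$ with $E\cat R'\leq Y$, and let $Y'=V[R']$.

Then $(S\cat E,Y')$ extends $(S,Y)$. To see that it lies in $\mathbb P$, we need only consider $F$ ending in $E$. By Lemma~\ref{basic}(4), each $\tau$ in $Y'$ over $F^+$ has the form $Q[\nu]$, where $Q\in\Sub_1(V)$ and $\nu\subseteq R'$ is over $F^+$. So $f(F\cat\tau)=\varphi(F,\nu)$, which is independent of $\nu$ by the choice of $B$ and $R$.
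\end{proof}

\begin{proposition}\label{compstep}
For $n\geq2$, $\Arb(n-1)$ implies $\Comp(n)$.
\end{proposition}

\begin{proof}
Take $G$ from Lemma~\ref{stable}, and let $\bar f$ assign to each $F\in\Sub_{n-1}(G)$ its limit color. Apply $\Arb(n-1)$ relative to $Z\oplus G$. We obtain $H\leq G$, level-homogeneous for $\bar f$, such that $C\nT Z\oplus H$ and the set $J$ of values of $\bar f$ on $\Sub_{n-1}(H)$ has size at most $d_{n-1}$.

Suppose $S\leq H$ is finite and level-homogeneous for $f$, with all colors in $J$. By stability, the same is true of $S\cat Q$ for every sufficiently high $Q$ with $S\cat Q\leq H$. Starting from the empty forest, $Z\oplus H$ can therefore build the required solution by searching for one level at a time.
\end{proof}

\section{Arbitrary colorings}

We now prove the other half of the induction. Fix $n\geq1$, and assume $\Comp(r)$ for $1\leq r\leq n$ and $\Arb(r)$ for $1\leq r<n$. Fix $C\nT Z$, a $Z$-computable forest $X$, and an arbitrary $f:\Sub_n(X)\to k$. Put
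\[
d=d_{n-1},\qquad L=nd^2.
\]

Say that $Y'\leq Y$ \emph{simplifies} a coloring of $\Sub_r(Y)$ if it is level-homogeneous and the coloring takes at most $d$ values on $\Sub_r(Y')$. Dovetailing our hypotheses with the cone avoidance basis theorem, we obtain a countable Scott ideal $\I$ containing $Z$ and omitting $C$, such that for each forest $Y\in\I$:
\begin{itemize}
\item[(I1)] for $r\leq n$, each finite coloring of $\Sub_r(Y)$ in $\I$ is simplified by a member of $\I$;
\item[(I2)] for $r<n$, each finite coloring of $\Sub_r(Y)$ computable from $f$ and a member of $\I$ is simplified by a member of $\I$.
\end{itemize}
This is possible because each set added to the ideal creates only countably many new tasks.

\begin{definition}
Let $g$ be a coloring of $\Sub_n(W)$, and suppose $E\cat Y\leq W[P]$ for some array $P$ in $W$. Consider the $F\in\Sub_n(W)$ that are contained in $E\cat Y$ and have their first level in $E$. The values $g(F)$ are the \emph{colors} of the pair $(E,Y)$. The pair is \emph{good for $g$} if, among these $F$, the value $g(F)$ depends only on the level set.
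\end{definition}

The next lemma produces good pairs with few colors. What matters is that $L$ depends on neither the forest nor the number of colors.

\begin{lemma}\label{few}
Let $W\in\I$, let $K$ be finite, and let $g:\Sub_n(W)\to K$ be computable from $f$ and a member of $\I$. For each $J\subseteq K$ with $|J|\leq L$, let $\E^J$ be an unavoidable test on $W$. Then there are such a $J$ and a pair $(E,Y)$, with $Y\in\I$ and $E\cat Y\leq W$, such that $E$ refutes $\E^J$ and $(E,Y)$ is good for $g$ with all its colors in $J$.
\end{lemma}

\begin{proof}
A \emph{guess} is a pair of functions
\[
g':\Sub_n(W)\to K,\qquad h:\bigcup_{2\leq r\leq n}\Sub_r(W)\to K^d.
\]
An \emph{$(x,v)$-witness} for a guess is a triple $(J,E,Q)$, where $|J|\leq L$, $E\in\E^J_{x,v}$, and $Q$ is over $E^+$, such that:
\begin{itemize}
\item[(a)] for $F\in\Sub_n(W)$ contained in $E$, the value $g'(F)$ lies in $J$ and depends only on the level set of $F$;
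\item[(b)] for non-empty $F\leq W$ of height less than $n$ contained in $E$, and for $\nu\subseteq Q$ over $F^+$, the value $h(F\cat\nu)$ lies in $J^d$ and depends only on the level set of $F$.
\end{itemize}
Let $U$ be the set of $(x,v)$ such that, for some $m$, every guess has an $(x,v)$-witness with $Q\subseteq W(m)$. For fixed $m$ only finitely many values of a guess matter. Hence $U$ is c.e.\ in a member of $\I$.

We claim that $(x,C(x))\in U$ for every $x$. Suppose not. For each $m$, take a guess $(g_m,h_m)$ having no $(x,C(x))$-witness with $Q\subseteq W(m)$. Replace $h_m(F\cat\nu)$ by $h_m(F\cat(\nu\up m))$ whenever $\nu$ is at or below level $m$. The new guess has no such witness with $Q$ at or below level $m$. By compactness, the class of guesses with no $(x,C(x))$-witness is non-empty. It is effectively compact relative to a member of $\I$, so it contains some $(g',h)\in\I$.

Applying (I1) $n$ times, find $W'\leq W$ in $\I$ that simplifies $g'$ and each restriction $h\res\Sub_r(W)$. Let $J$ consist of the values of $g'$ on $W'$ and the coordinates of the values of $h$ on $W'$. Then $|J|\leq d+(n-1)d^2\leq L$. Since $\E^J$ is unavoidable, some $E\leq W'$ belongs to $\E^J_{x,C(x)}$. For any $Q$ with $E\cat Q\leq W'$, the triple $(J,E,Q)$ is a witness. This contradiction proves the claim.

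By $(*)$, fix $x$ and $m$ such that every guess has an $(x,1-C(x))$-witness with $Q\subseteq W(m)$. For $1\leq j<n$, color each $F_1\in\Sub_j(W_{\geq m})$ by the function
\[
\varphi_{F_1}(F_0,\nu)=g(F_0\cat F_1[\nu]),
\]
defined for $F_0\in\Sub_{n-j}(W)$ and $\nu\subseteq W(m)$ over $F_0^+$. These are finite colorings. By (I2), some $V\leq W_{\geq m}$ in $\I$ simplifies all of them. List the functions occurring on $\Sub_j(V)$ as $\varphi_{j,1},\ldots,\varphi_{j,d}$, repeating one if necessary. For $F_0$ and $\nu$ as above, set
\[
h(F_0\cat\nu)=\bigl(\varphi_{j,1}(F_0,\nu),\ldots,\varphi_{j,d}(F_0,\nu)\bigr),
\]
and define $h$ arbitrarily elsewhere. Take an $(x,1-C(x))$-witness $(J,E,Q)$ for $(g,h)$ with $Q\subseteq W(m)$, and let $Y=V[Q]$. Then $E$ refutes $\E^J$, and $E\cat Y\leq W$.

It remains to consider $F,F'\in\Sub_n(W)$ contained in $E\cat Y$, beginning in $E$, and having the same level set. If they lie in $E$, use (a). Otherwise, suppose they have $j$ levels in $Y$. By Lemma~\ref{basic}(4),
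\[
F=F_0\cat F_1[\nu],\qquad F'=F'_0\cat F'_1[\nu'],
\]
where $F_0,F'_0$ lie in $E$, $\nu,\nu'\subseteq Q$, and $F_1,F'_1\in\Sub_j(V)$. As $F_1$ and $F'_1$ have the same level set, $\varphi_{F_1}=\varphi_{F'_1}=\varphi_{j,i}$ for some $i$. Thus $g(F)$ and $g(F')$ are the $i$th coordinates of $h(F_0\cat\nu)$ and $h(F'_0\cat\nu')$. By (b), they are equal and belong to $J$.
\end{proof}

Lemma~\ref{few} does not by itself let us extend a condition $(S,Y)$. The forest $Y$ generally has more roots than $X$, and we need $f$ to agree on subforests that pass through different roots of $Y$. For a given condition this may be impossible. We use a rake to show that such failures cannot occur everywhere.

\begin{definition}
Let $Y\in\I$, and suppose $Y\leq X[P]$ for some array $P$ in $X$. We call $Y$ \emph{bad} if it carries an unavoidable test $\E$ for which there is no pair $(E,Y')$ such that $Y'\in\I$, $E\cat Y'\leq Y$, $E$ refutes $\E$, and $(E,Y')$ is good for $f$.
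\end{definition}

\noindent If $Y$ is bad, then so is every $Y'\leq Y$ in $\I$, by restricting the test.

\begin{lemma}\label{nobad}
There is an $X^*\leq X$ in $\I$ such that, for every array $P$ in $X^*$, no $Y\leq X^*[P]$ in $\I$ is bad.
\end{lemma}

\begin{proof}
Suppose not. We first place bad forests above every transversal of a single forest. We build $X=X^0\geq X^1\geq\cdots$ in $\I$ and $0=m_0<m_1<\cdots$, so that $X^{s+1}$ agrees with $X^s$ up to and including level $m_s$.

At stage $s$, take a transversal $\pi$ of $X^s$ of least level among those not yet treated. Its level is at most $s\leq m_s$. Choose $\pi'\subseteq X^s(m_s+1)$ over $\pi$. Applying our supposition to $X^s[\pi']$, we find a level $m_{s+1}>m_s$, an array $P\subseteq X^s(m_{s+1})$ in $X^s[\pi']$, and a bad $Y\leq X^s[P]$. By Lemma~\ref{basic}(3), there is a $\widetilde Y\leq X^s_{\geq m_{s+1}}$ in $\I$ with $\widetilde Y[P]=Y$. Put
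\[
X^{s+1}=(X^s\res m_{s+1})\cat\widetilde Y,\qquad P_\pi=Y(0).
\]
For all $t>s$ we then have $X^t[P_\pi]\leq Y$, so $X^t[P_\pi]$ is bad.

The $X^s$ converge level by level to a forest $X^\infty$, which need not belong to $\I$. Every transversal $\pi$ of $X^\infty$ is eventually treated, and $P_\pi$ is an array in $X^\infty[\pi]$. By Lemma~\ref{rake}, some $X^\infty(m)$ is a rake for $k^L$ colors and the arrays $P_{i,\pi}=P_\pi$. Choose $t$ so that $m_t\geq m$ and all transversals at or below level $m$ are treated before stage $t$. Let $W=X^t_{\geq m}$, which belongs to $\I$. Let $T$ be the set of transversals of $X$ contained in $W(0)$.

Put $K=k^T$, and define $g:\Sub_n(W)\to K$ by
\[
g(F)(\nu)=f(F[\nu]).
\]
Fix $J\subseteq K$ with $|J|\leq L$. The map $\nu\mapsto(\varphi(\nu):\varphi\in J)$ colors $T$ with at most $k^L$ colors. The rake therefore gives an array $R_J\subseteq W(0)$ in $X$ such that:
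\begin{itemize}
\item $R_J$ is over some $P_\pi$, so that $W[R_J]$ is bad;
\item each $\varphi\in J$ is constant on $\{\nu\in T:\nu\subseteq R_J\}$.
\end{itemize}
Let $\mathcal D^J$ be a test showing that $W[R_J]$ is bad, and put
\[
\E^J_{x,v}=\{E\leq W:E[R_J]\in\mathcal D^J_{x,v}\}.
\]
This test is unavoidable. Indeed, if $W'\leq W$ is in $\I$, then some $E_0\leq W'[R_J]$ belongs to $\mathcal D^J_{x,C(x)}$, and Lemma~\ref{basic}(3) gives $E\leq W'$ with $E[R_J]=E_0$.

Apply Lemma~\ref{few} to obtain $J$ and $(E,Y)$, and write $R=R_J$. Then $E[R]$ refutes $\mathcal D^J$, and $E[R]\cat Y[R]\leq W[R]$. We show that $(E[R],Y[R])$ is good for $f$, contradicting the choice of $\mathcal D^J$.

Let $F,F'\in\Sub_n(X)$ lie in $E[R]\cat Y[R]$, begin in $E[R]$, and have the same level set. By Lemma~\ref{basic}(4), applied in $X^t$ with $F_0$ empty, we have $F=\widetilde F[\nu]$ and $F'=\widetilde F'[\nu']$. Here $\nu,\nu'\in T$ are contained in $R$, and $\widetilde F,\widetilde F'\in\Sub_n(E\cat Y)$ begin in $E$ and have the same level set. So $g(\widetilde F)=g(\widetilde F')=\varphi$ for some $\varphi\in J$. Hence
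\[
f(F)=\varphi(\nu)=\varphi(\nu')=f(F').\qedhere
\]
\end{proof}

We can now complete the induction.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{HL} and Proposition~\ref{compstep}, it suffices to prove $\Arb(n)$ under the assumptions of this section. Take $X^*$ from Lemma~\ref{nobad}, and let $\mathbb P$ be the set of conditions in $X^*$ that are good for $f$. It contains $(\varnothing,X^*)$ and satisfies clause (1) of Lemma~\ref{forcing}.

For clause (2), fix $(S,Y)\in\mathbb P$ and an unavoidable test on $Y$. Since $Y\leq X^*[S^+]$, with $S^+$ computed in $X^*$, the forest $Y$ is not bad. So there is a good pair $(E,Y')$, with $Y'\in\I$ and $E\cat Y'\leq Y$, such that $E$ refutes the test. The pair $(S\cat E,Y')$ is also good: subforests beginning in $S$ are handled by $(S,Y)$, and those beginning in $E$ by $(E,Y')$.

Lemma~\ref{forcing} thus gives an infinite level-homogeneous $G_0\leq X$ with $C\nT Z\oplus G_0$. The coloring $f$ induces a coloring of the $n$-element sets of levels of $G_0$. By Theorem~\ref{CP}, there is an infinite set $M$ of these levels on which at most $d_n$ colors occur, with $C\nT Z\oplus G_0\oplus M$. Any $G_0\oplus M$-computable $G\leq G_0$ with level set $M$ is as required.
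\end{proof}

\begin{corollary}\label{milliken}
For $n\geq1$, $\PMTT^n_{<\infty,\ell}$ admits strong cone avoidance if and only if $\ell\geq d_n$, and cone avoidance if and only if $\ell\geq d_{n-1}$. The same holds for its restriction to $X=2^{<\omega}$.
\end{corollary}

\begin{proof}
Sufficiency is Theorem~\ref{main}. For necessity, a coloring of $[\omega]^n$ colors $\Sub_n(2^{<\omega})$ through level sets. The level set of a solution to the latter coloring is a solution to the former, so Theorem~\ref{CP} applies.
\end{proof}

\section{Colorings of the rationals}

We begin with the standard translation between the rationals and the binary tree (see~\cite[Chapter 6]{Tod}). Each $F\leq2^{<\omega}$ of height $h\leq\omega$ has a canonical isomorphism $e_F:2^{<h}\to F$ preserving extension and the directions left and right.

Any set $A$ of $n$ binary strings lies in some $F\in\Sub_{2n-1}(2^{<\omega})$. To see this, note that its closure $A^\wedge$ under longest common prefixes has at most $2n-1$ elements. Use their lengths as levels, and the shortest element as the root. Above each immediate successor of a chosen node, at most one string of the next length is a prefix of a member of $A$. Choose that string if it exists, and any string otherwise. Add further levels at the top if needed.

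Define a computable antichain $D\subseteq2^{<\omega}$ as follows. Keep a queue of strings of equal length, initially containing only the empty string. At each stage, remove the first string $u$, append $000$ to each remaining string, put $u10$ into $D$, and add $u000$ and $u110$ to the end of the queue. Under the lexicographic order, $D$ is isomorphic to $\mathbb Q$. Distinct elements of $D^\wedge$ have distinct lengths. Moreover, if $x\in D$ is longer than $u\in D^\wedge$ and does not extend $u$, then $x(|u|)=0$.

The \emph{type} of $A\in[D]^n$ is the isomorphism type of the plane binary tree $A^\wedge$ together with the ordering of its nodes by length. The possible types are the increasingly labeled full plane binary trees with $n$ leaves, and there are $t_n$ of them. If $l_0<\cdots<l_{2n-2}$ are the lengths in $A^\wedge$, then the type determines all the bits $x(l_i)$ for $x\in A$. So for each type $\theta$ there is a set $A_\theta\subseteq2^{<2n-1}$ such that every $A\in[D]^n$ of type $\theta$ equals $e_F(A_\theta)$ for some $F\in\Sub_{2n-1}(2^{<\omega})$.

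For the lower bound, we adapt the argument with largeness graphs in~\cite{CP} from infinite sets to infinitely branching trees. Fix a computable enumeration $(\varnothing'_s)$ of $\varnothing'$. For $a<b\leq s$, call the gap $(a,b)$ \emph{true at $s$} if $\varnothing'_b\res a=\varnothing'_s\res a$, and \emph{true} if $\varnothing'_b\res a=\varnothing'\res a$. The \emph{profile} of $x_0<\cdots<x_r$ is the sequence $(a_1,\ldots,a_r)$, where
\[
a_j=|\{i<j:(x_i,x_{i+1})\text{ is true at }x_j\}|.
\]
Call a sequence $(a_1,\ldots,a_r)$ of positive integers \emph{admissible} if $a_{j+1}\leq a_j+1$ for all $j<r$, where $a_0=0$. These sequences record the heights reached by the up steps of Dyck paths, so there are $d_r$ of them.

A \emph{wide tree of depth $q$} is a non-empty set of increasing sequences of length at most $q$, closed under initial segments, in which each sequence of length less than $q$ has infinitely many immediate extensions.

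\begin{lemma}\label{profiles}
Suppose $\varnothing'\nT H$, and let $\mathcal T$ be an $H$-c.e.\ wide tree of depth at least $r+1$. Every admissible sequence of length $r$ is the profile of some $(x_0,\ldots,x_r)\in\mathcal T$ whose last gap, if there is one, is true. Moreover, $x_0$ can be taken arbitrarily large.
\end{lemma}

\begin{proof}
The last sentence follows from the rest by pruning $\mathcal T$. We use induction on $r$, for all $\mathcal T$ at once. The case $r=0$ is trivial. Note that if $(x_{j-1},x_j)$ is true, then for $i<j$ and $s\geq x_j$, the gap $(x_i,x_{i+1})$ is true at $s$ exactly when it is true.

Let $(a_1,\ldots,a_{r+1})$ be admissible. If $a_{r+1}=a_r+1$, realize $(a_1,\ldots,a_r)$ by induction and append a sufficiently large $x_{r+1}$.

Otherwise, put $b=a_{r+1}-1<a_r$, and let $p$ be the largest index in $[0,r]$ with $a_p\leq b$. Then $p<r$, $a_p=b$, and
\[
\alpha=(a_{p+1}-b,\ldots,a_r-b)
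\]
is admissible. By induction, realize $(a_1,\ldots,a_p)$ by $(x_0,\ldots,x_p)\in\mathcal T$, with last gap true if $p>0$. Consider the sequences $(y_p,\ldots,y_r)$ with profile $\alpha$ such that $y_p\geq x_p$ and
\[
(x_0,\ldots,x_{p-1},y_p,\ldots,y_r)\in\mathcal T.
\]
By the initial remark, the displayed sequence has profile $(a_1,\ldots,a_r)$, and exactly $b$ of its first $p$ gaps are true. These sequences form an $H$-c.e.\ set. By induction, it has members with $y_p$ arbitrarily large.

For each member, consider the least $i\geq p$ such that $(y_i,y_{i+1})$ is true at $y_r$. If this gap were always true, then $H$ would compute $\varnothing'$. So fix a member for which it is not true. Some number below $y_i$ enters $\varnothing'$ after stage $y_r$, so no gap $(y_j,y_{j+1})$ with $i\leq j<r$ is true. No such gap with $p\leq j<i$ is true either, by the choice of $i$. Append a sufficiently large $y_{r+1}$. The last gap is then true, and the last entry of the profile is $b+1=a_{r+1}$.
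\end{proof}

\begin{theorem}\label{devlin}
For $n\geq1$, $\DT^n_{<\infty,\ell}$ admits strong cone avoidance if and only if $\ell\geq t_nd_{2n-1}$, and cone avoidance if and only if $\ell\geq t_nd_{2n-2}$.
\end{theorem}

\begin{proof}
For sufficiency, identify $\mathbb Q$ computably with $2^{<\omega}$, ordered so that $u0v<u<u1w$ for all $u,v,w$. Given a finite coloring $f$ of $[\mathbb Q]^n$, color $F\in\Sub_{2n-1}(2^{<\omega})$ by the tuple
\[
g(F)=\bigl(f(e_F(A_\theta)):\theta\text{ a type}\bigr).
\]
Theorem~\ref{main} gives a cone avoiding $G$ on which $g$ takes at most $d_{2n-1}$ values, or at most $d_{2n-2}$ if $f$ is $Z$-computable. The set $e_G(D)$ is $G$-computable and order isomorphic to $\mathbb Q$. Each of its $n$-element subsets has the form $e_F(A_\theta)$ with $F\in\Sub_{2n-1}(G)$. So its color is one of the $t_n$ coordinates of a value of $g$ on $G$. This gives both upper bounds.

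For necessity, identify $\mathbb Q$ computably with $D$. Let $H\subseteq D$ be order isomorphic to $\mathbb Q$, and suppose $\varnothing'\nT H$. Call a string \emph{rich} if at least two members of $H$ extend it. This property is $H$-c.e. The members of $H$ extending a rich string $u$ form a convex subset of $H$, and so contain a copy of $\mathbb Q$.

It follows that $u$ has an extension $v$ with both $v0$ and $v1$ rich. Otherwise the rich extensions of $u$ would form a chain, with at most one member of $H$ leaving it at each node. The members of $H$ above $u$ would then embed in $\omega+\omega^*$. By iteration, there are arbitrarily long such $v$.

Fix a type $\theta$. We can build a set of this type in $H$ by choosing its $2n-1$ nodes in order of length. Each node other than the root is chosen above $v0$ or $v1$, as $\theta$ dictates, where $v$ is its parent. For an internal node we choose a string with two rich immediate successors, and for a leaf we choose a member of $H$. Arbitrarily long choices are available at every step. Hence the sequences of lengths arising from partial constructions form an $H$-c.e.\ wide tree $\mathcal T_\theta$ of depth $2n-1$.

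Color $A\in[D]^n$ by its type together with the profile of the lengths in $A^\wedge$. This finite coloring is computable and does not depend on $H$. By Lemma~\ref{profiles}, it takes at least $t_nd_{2n-2}$ values on $[H]^n$. So every solution with fewer colors computes $\varnothing'$.

For the strong version, use instead the profile of $(l_0,\ldots,l_{2n-2},s)$ for all sufficiently large $s$, where the $l_i$ are the lengths in $A^\wedge$. Extend $\mathcal T_\theta$ to depth $2n$ by allowing any larger last entry. A sequence whose last gap is true already has the limiting profile. Hence Lemma~\ref{profiles} gives at least $t_nd_{2n-1}$ colors on $[H]^n$.
\end{proof}

The same translation gives finite bounds for the Rado graph, for which~\cite{ACDMP} proves cone avoidance in the case of pairs.

\begin{corollary}\label{rado}
For each $n\geq1$ there is an $\ell$ with the following property. If $C\nT Z$ and $R$ is a $Z$-computable Rado graph, then for every finite coloring of $[R]^n$ there is an induced copy $H$ of $R$ with at most $\ell$ colors on $[H]^n$ and $C\nT Z\oplus H$.
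\end{corollary}

\begin{proof}
Make $2^{<\omega}$ a graph by joining $u$ and $v$ when $|u|<|v|$ and $v(|u|)=1$. By the extension property, $Z$ computes an embedding of this graph into $R$, with $Z$-computable range. Pull the coloring back along it. Also, $R$ embeds $Z$-computably into $2^{<\omega}$, by sending its $i$th vertex to the string of length $i$ that lists its adjacencies to earlier vertices.

Color $F\in\Sub_{2n-1}(2^{<\omega})$ by the tuple of colors of $e_F(A)$, for all $n$-element $A\subseteq2^{<2n-1}$, and take $G$ from Theorem~\ref{main}. Since $e_G$ is a graph embedding, $Z\oplus G$ computes a copy of $R$ inside $G$. Every $n$-element subset of $G$ lies in a member of $\Sub_{2n-1}(G)$. So $\ell=\binom{2^{2n-1}-1}{n}d_{2n-1}$ suffices.
\end{proof}

Finally, iterating Corollary~\ref{milliken} and Theorem~\ref{devlin} with $C=\varnothing'$ yields a Turing ideal that omits $\varnothing'$ and contains solutions to all of its instances. In the language of reverse mathematics, this gives the following.

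\begin{corollary}
The statements $\PMTT^n_{<\infty,d_{n-1}}$ and $\DT^n_{<\infty,t_nd_{2n-2}}$, taken together for all $n\geq1$, do not imply $\mathsf{ACA}_0$ over $\mathsf{RCA}_0$.
\end{corollary}

\section{Questions}

The lower bound in Theorem~\ref{devlin} uses the fact that a copy of $\mathbb Q$ can enumerate nodes above which it remains large. We do not have a substitute for this in the Rado graph, and the bound in Corollary~\ref{rado} is crude.

\begin{question}
For $n\geq3$, what is the least number of colors for which the Rado graph theorem for $n$-element sets admits cone avoidance?
\end{question}

The finiteness of the big Ramsey degrees of the Henson graphs was recently proved in $\mathsf{ACA}_0$, by Liu and Patey~\cite{LP} in the triangle-free case and by Cholak, Dobrinen, and Towsner~\cite{CDT} in general. Our rakes rely on the freedom to extend different nodes independently, which is restricted in the spaces used for those graphs.

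\begin{question}
For each $n$, does some finite number of colors give cone avoidance for colorings of $n$-element subsets of a Henson graph? Does some finite number do so for the Carlson--Simpson lemma for $n$-variable words?
\end{question}

Lastly, Jockusch~\cite{Joc} proved that every computable coloring of $[\omega]^n$ has an infinite $\Pi^0_n$ homogeneous set. Our bound for trees is slightly weaker.

\begin{question}
Does every computable instance of $\PMTT^n_{<\infty,1}$ have a solution whose set of nodes is $\Pi^0_n$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDMP} P.-E. Angl\`es d'Auriac, P. A. Cholak, D. D. Dzhafarov, B. Monin, and L. Patey, \emph{Milliken's tree theorem and its applications: a computability-theoretic perspective}, Mem. Amer. Math. Soc. 293 (2024). arXiv:2007.09739.

\bibitem{CDT} P. Cholak, N. Dobrinen, and H. Towsner, \emph{The finite big Ramsey degrees of Henson graphs are provable in $\mathrm{ACA}_0$}, arXiv:2606.30885 (2026).

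\bibitem{CJS} P. A. Cholak, C. G. Jockusch, Jr., and T. A. Slaman, \emph{On the strength of Ramsey's theorem for pairs}, J. Symbolic Logic 66 (2001), 1--55.

\bibitem{CP} P. Cholak and L. Patey, \emph{Thin set theorems and cone avoidance}, Trans. Amer. Math. Soc. 373 (2020), 2743--2773.

\bibitem{Dev} D. Devlin, \emph{Some partition theorems and ultrafilters on $\omega$}, Ph.D. thesis, Dartmouth College, 1979.

\bibitem{DP} D. D. Dzhafarov and L. Patey, \emph{Coloring trees in reverse mathematics}, Adv. Math. 318 (2017), 497--514.

\bibitem{DSV} D. D. Dzhafarov, R. Solomon, and M. Valenti, \emph{The tree pigeonhole principle in the Weihrauch degrees}, J. Symbolic Logic, published online 2025.

\bibitem{HL} J. D. Halpern and H. L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. 124 (1966), 360--367.

\bibitem{Joc} C. G. Jockusch, Jr., \emph{Ramsey's theorem and recursion theory}, J. Symbolic Logic 37 (1972), 268--280.

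\bibitem{JS} C. G. Jockusch, Jr. and R. I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

\bibitem{LP} L. Liu and L. Patey, \emph{The reverse mathematics of the Ordered Variable Word theorem}, arXiv:2606.12962 (2026).

\bibitem{Mil} K. R. Milliken, \emph{A Ramsey theorem for trees}, J. Combin. Theory Ser. A 26 (1979), 215--237.

\bibitem{SS} D. Seetapun and T. A. Slaman, \emph{On the strength of Ramsey's theorem}, Notre Dame J. Formal Logic 36 (1995), 570--582.

\bibitem{Sh} S. Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. 1 (1988), 683--697.

\bibitem{Tod} S. Todorcevic, \emph{Introduction to Ramsey spaces}, Ann. of Math. Stud. 174, Princeton University Press, 2010.

\bibitem{Tow} H. Towsner, \emph{A simple proof and some difficult examples for Hindman's theorem}, Notre Dame J. Formal Logic 53 (2012), 53--65.

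\bibitem{Wang} W. Wang, \emph{Some logically weak Ramseyan theorems}, Adv. Math. 261 (2014), 1--25.

\end{thebibliography}

\end{document}
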